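# Totally geodesic spectra of arithmetic spaces of orthogonal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when two irreducible arithmetic locally symmetric spaces of type $B_n$ $(n\ge2)$ or $D_n$ $(n\ge3)$ have the same commensurability classes of totally geodesic subspaces. For $N\ge4$, these classes determine every arithmetic hyperbolic $N$-orbifold up to commensurability if and only if $N+1$ is not twice a prime. This extends the main theorem of Meyer and answers his question about nonstandard lattices.

## 1. Introduction

A *subspace* of a locally symmetric orbifold $M$ means a proper, nonflat, finite-volume, immersed totally geodesic suborbifold. Following Meyer [Mey], $\mathbb QTG(M)$ is the set of commensurability classes of subspaces of $M$. Metrics are normalised by the Killing form, except that real hyperbolic spaces have curvature $-1$.

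### Previous results

McReynolds and Reid [McR] showed that totally geodesic surfaces, when they exist, determine the commensurability class of an arithmetic hyperbolic 3-manifold.

Meyer [Mey, Theorems B, C] proved that $\mathbb QTG(M_1)=\mathbb QTG(M_2)$ implies commensurability when both spaces are $\mathbb R$-simple and come from quadratic forms of dimension at least 5. For $\mathbb R$-simple spaces coming from skew-Hermitian forms of rank at least 4, he recovered the field and the quaternion algebra [Mey, Theorem F]. He asked whether the commensurability class is determined [Mey, Question 4]. To our knowledge this has remained open.

Type $C_n$ is treated in [Mey2]. In type $A$, McReynolds [McRey] found noncommensurable spaces sharing the subspaces that come from a fixed field. Belolipetsky, Bogachev, Kolpakov and Slavich [BBKS] showed that arithmetic hyperbolic orbifolds can have subspaces coming from Weil restriction as well as from subforms. They also found 3-dimensional subspaces in trialitarian 7-orbifolds.

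### New results

The commensurability class of an irreducible arithmetic space is given by a simple Lie algebra $\mathfrak g$ over $\mathbb Q$. Its centroid is a number field $k$, over which it is absolutely simple. We say that the space has *orthogonal type* if $\mathfrak g\otimes_k\bar k\cong\mathfrak{so}_m$ with $m\ge5$. This includes all spaces coming from quadratic forms, skew-Hermitian forms and triality, with any number of noncompact factors.

Suppose $m=2n$ with $n$ odd. Then $\mathfrak g=\mathfrak{so}(h)$ for a skew-Hermitian form $h$ of rank $n$ over a possibly split quaternion algebra $D$. Let $\delta\in k^\times/k^{\times2}$ be its discriminant. Let $s$ be the number of places where $D$ ramifies and $\delta$ is a square, and put

$$
c(M)=\begin{cases}1&s=0,\\ 2^{s-1}&s>0,\ \delta\ne1,\\ 2^{s-2}&s>0,\ \delta=1.\end{cases}
$$

Call two such spaces *companions* if, for some identification of their fields, their Lie algebras are isomorphic over every completion $k_v$. When $c(M)=1$, all companions of $M$ are commensurable with $M$ (§3).

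**Theorem A.** Let $M$ be an arithmetic hyperbolic $N$-orbifold, $N\ge4$. Let $M'$ be any finite-volume hyperbolic orbifold, not assumed arithmetic.

1. If $N+1$ is not twice a prime, then $\mathbb QTG(M')=\mathbb QTG(M)$ if and only if $M'$ is commensurable with $M$.
2. If $N+1$ is twice a prime, then $\mathbb QTG(M')=\mathbb QTG(M)$ if and only if $M'$ is arithmetic and is a companion of $M$. These $M'$ form exactly $c(M)$ commensurability classes, and they all have the same rational length spectrum. In each such dimension $c(M)$ is unbounded.

**Theorem B.** Let $M_1,M_2$ be irreducible arithmetic spaces of orthogonal type. Then $\mathbb QTG(M_1)=\mathbb QTG(M_2)$ if and only if one of the following holds.

1. They are commensurable.
2. They are companions and are real hyperbolic of dimension $2p-1$, with $p$ an odd prime.
3. They are companions of type $D_3$, and the same noncompact $\mathbb Q$-Lie algebras occur as forms of $\mathfrak g_1$ and of $\mathfrak g_2$ over proper subfields of $k$.

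The subfield condition is vacuous if $k=\mathbb Q$ or if the isometry group of the universal cover is absolutely simple.

Thus Meyer's theorem holds without $\mathbb R$-simplicity, and it is enough that one of the two spaces comes from a quadratic form. It also holds for all trialitarian spaces, and for all spaces of rank at least 2 with $m\neq6$. His question has a negative answer for hyperbolic manifolds of dimensions $5,9,13,21,25,33,\dots$.

Testing with subforms and comparing local ranks is Meyer's idea. The Weil restriction subspaces of §8 are of the kind introduced in [BBKS]. The invariant used in §3 goes back to Kneser [Kne] and Bartels [Bar]. Prasad and Rapinchuk [PR, §9] used locally isomorphic groups to construct noncommensurable length-commensurable manifolds for $N\equiv1\pmod4$. Our assertion about lengths is a form of their result. The new phenomenon is that all the higher-dimensional subspaces can agree too.

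## 2. Preliminaries

### Subspaces and subalgebras

Call a semisimple $\mathbb Q$-Lie algebra *noncompact* if none of its simple ideals becomes compact over $\mathbb R$. Such an algebra defines a class of arithmetic spaces. Two arithmetic spaces are commensurable, up to scaling the metrics on irreducible factors, exactly when their Lie algebras are isomorphic ([PR, Prop. 2.5], [Mey, Prop. 3.4]).

Let $\mathcal S(\mathfrak g)$ be the set of isomorphism classes of nonzero proper noncompact semisimple $\mathbb Q$-subalgebras of $\mathfrak g$.

**Lemma 1.** Let $M=\Gamma\backslash X$ have simple Lie algebra $\mathfrak g$. Each such subalgebra $\mathfrak h$ gives a subspace of $M$ that is arithmetic with Lie algebra $\mathfrak h$. Every subspace without a Euclidean local factor arises this way. In particular, $\mathbb QTG(M)$ determines $\mathcal S(\mathfrak g)$.

*Proof.* The connected real group with Lie algebra $\mathfrak h_{\mathbb R}$ has a totally geodesic orbit $Y\subset X$ (Karpelevich–Mostow). The quotient of $Y$ by its stabiliser in $\Gamma$ has finite volume (Borel–Harish-Chandra). If $Y=X$, then $\mathfrak h_{\mathbb R}$ contains the noncompact simple ideals of $\mathfrak g_{\mathbb R}$. The largest ideal of $\mathfrak g$ inside $\mathfrak h$ is then nonzero, which is impossible.

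Conversely, let $\Lambda\backslash Y$ be a subspace without Euclidean factor, with $\Lambda=\operatorname{Stab}_\Gamma Y$. The stabiliser of $Y$ has Lie algebra $\mathfrak l\oplus\mathfrak c$, where $\mathfrak l$ is generated by the transvections of $Y$ and $\mathfrak c$ belongs to a compact group. The Zariski closure of $\Lambda$ is a $\mathbb Q$-group. By Borel density its real Lie algebra is $\mathfrak l\oplus\mathfrak c'$ with $\mathfrak c'\subset\mathfrak c$. Take for $\mathfrak h$ the sum of its noncompact simple $\mathbb Q$-ideals. ∎

A $\mathbb Q$-subalgebra need not be a $k$-subalgebra. The next lemma controls this.

**Lemma 2.** Let $\mathfrak h\subset\mathfrak g$ be simple with centroid $K$, and let $d=[k:\mathbb Q]$. Over $\bar k$, the span $k\mathfrak h$ is a sum of $e\ge1$ simple algebras of the absolute type of $\mathfrak h$, and $[K:\mathbb Q]$ divides $ed$.

- If $e=1$, the inclusion is semilinear for an embedding $K\to k$.
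- If $ed<2[K:\mathbb Q]$, then $k\mathfrak h=\mathfrak h$ and $k\subset K$ with index $e$.

*Proof.* The span is a quotient of $\mathfrak h\otimes_{\mathbb Q}k$. So it equals $\mathfrak h\otimes_KK'$ for a nonzero quotient $K'$ of $K\otimes_{\mathbb Q}k$. Take $e=[K':k]$. ∎

### Forms

We use [KMRT] and [Sch, Ch. 10] for the following facts. For odd $m$, $\mathfrak g$ is the orthogonal algebra of a quadratic form.

For $m=2n$, outside the trialitarian case, $\mathfrak g=\mathfrak{so}(h)$ for a skew-Hermitian form $h=\langle x_1,\dots,x_n\rangle$ on $V=D^n$. The $x_i$ are invertible pure quaternions, and $\delta(h)=\prod x_i^2$. Where $D$ splits we regard $h$ as a quadratic form of dimension $2n$.

In both cases we call $\mathfrak g$ *classical*. It consists of the skew elements of $A=\operatorname{End}(V)$ for the adjoint involution $\sigma$. The pair $(A,\sigma)$ determines the form up to similarity. For $m\ne8$, $\mathfrak g$ determines $(A,\sigma)$.

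At a finite ramified place of $D$, forms are classified by rank and discriminant, and are isotropic in rank at least 4. At a real ramified place they are classified by rank.

Weak approximation in $V$ gives the following principle.

**(WA)** Orthogonal decompositions of fixed ranks, given at finitely many places, are realised up to local isometry by a global decomposition.

**Lemma 3.** Let $K$ be totally real, let $D$ be a quaternion $K$-algebra split at the real places, and let $r\ge2$. Suppose $\delta\in K^\times$ has sign $(-1)^{r-1}$ at one real place $w_0$ and sign $(-1)^r$ at the others. Then there is a form of rank $r$ and discriminant $\delta$, with signature $(2r-1,1)$ at $w_0$ and $(2r,0)$ at the other real places.

*Proof.* A $p$-adic field has at least four square classes. So by weak approximation we can write $\delta=b_1\cdots b_r$, with every $b_i$ a nonsquare at every ramified place of $D$ and with $b_2,\dots,b_r$ totally negative. There are pure quaternions $x_i$ with $x_i^2=b_i$. At a real place, $\langle x_i\rangle$ is definite exactly when $b_i<0$. Multiply the $x_i$ by scalars of suitable signs. ∎

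**Lemma 4.** Let $n$ be odd. Suppose $A$ contains a quadratic field $k(\sqrt a)$ fixed pointwise by $\sigma$. Then $[D]=(a,\delta)$ in $\operatorname{Br}k$.

*Proof.* The centraliser of this field has odd degree $n$ and an involution of the first kind. It is therefore split, and the involution is adjoint to a quadratic form. An orthogonal basis gives symmetric idempotents $e_1,\dots,e_n$.

Each $e_iAe_i$ is isomorphic to $D$, and a nonzero skew element $y_i$ in it anticommutes with $e_i\sqrt a$. Hence $[D]=(a,y_i^2)$. Since $\delta=\prod y_i^2$, we get $(a,\delta)=n[D]=[D]$. ∎

### Representations

Let $W$ be the $m$-dimensional representation of a classical $\mathfrak g$ over $\bar k$. For $m=8$, the Galois group permutes the three 8-dimensional representations $W_1,W_2,W_3$. Each invariant one gives a presentation $\mathfrak g=\mathfrak{so}(h)$. If none is invariant, $\mathfrak g$ is *trialitarian*.

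The following hold over $\bar k$.

**(R1)** For $r\ge5$, a faithful orthogonal representation of $\mathfrak{so}_r$ of dimension at most $r+2$ is natural plus trivial. The only exceptions have $r\in\{6,7,8\}$ and an 8-dimensional nontrivial part made of spin representations. For $r=4$ the only exception is the adjoint representation.

**(R2)** For a subalgebra $\mathfrak{so}_r\subset\mathfrak{so}_8$ with $5\le r\le7$, exactly one $W_i$ has nonzero invariants. Indeed, there are just two faithful orthogonal 8-dimensional representations, and triality relates them.

**(R3)** A semisimple subalgebra of full rank in $\mathfrak{so}_{2n}$ is a block-diagonal $\bigoplus\mathfrak{so}_{2n_i}$ with all $n_i\ge2$ (Borel–de Siebenthal).

**(R4)** For $\mathfrak{sl}_2^4\subset\mathfrak{so}_8$, with 2-dimensional modules $V_0,\dots,V_3$, we have
$$W_i=(V_0\otimes V_i)\oplus(V_j\otimes V_l),\qquad\{i,j,l\}=\{1,2,3\}.$$
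Every subalgebra $\mathfrak{sl}_2^3$ lies in such an $\mathfrak{sl}_2^4$, because a faithful orthogonal representation without a summand $V_j\otimes V_l$ has dimension at least 9. It either consists of three of the factors or is diagonal in two of them. In the diagonal case exactly one $W_i$ has nonzero invariants.

We also use two rationality facts.

**(T)** A Galois-invariant irreducible representation comes from a homomorphism into a unique central simple algebra, its *Tits algebra*. Suppose that on restriction to a semisimple subalgebra it has an invariant constituent of multiplicity one. Then the two Tits algebras are Brauer equivalent, since projection onto that constituent is a rational idempotent.

**(E)** Let $(B,\tau)$ be a product of simple $k$-algebras of degree at least 3 with orthogonal involutions, and let $\mathfrak h$ be its Lie algebra of skew elements. Call a $k$-embedding $\mathfrak h\to\mathfrak g$ *standard* if $W$ is the sum of a trivial module and one copy of each simple $B\otimes\bar k$-module. A standard embedding extends to a possibly nonunital embedding $(B,\tau)\to(A,\sigma)$. Indeed, the extension exists over $\bar k$, and it is unique because $\mathfrak h$ generates $B$.

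In particular, a standard embedding $\mathfrak{so}(h_0)\to\mathfrak{so}(h)$ of forms over $k$ identifies their quaternion algebras and makes a multiple of $h_0$ an orthogonal summand of $h$.

### Galois cohomology

Let $H$ be a connected semisimple $k$-group with fundamental group $\mu$. Write $\partial:H^1(\cdot,H)\to H^2(\cdot,\mu)$ for the connecting map.

**(C1)** At finite places $\partial$ is bijective. Globally, $\xi\mapsto(\partial\xi,(\xi_v)_{v\text{ real}})$ is a bijection from $H^1(k,H)$ onto the set of pairs $(\beta,(\xi_v))$ with $\partial\xi_v=\beta_v$ at every real place. See [PlR, Ch. 6], [San, §4] and [Bor, §5].

**(C2)** If $H$ is adjoint, $H^1(k,H)\to\prod_vH^1(k_v,H)$ is injective [PlR, Theorem 6.22].

## 3. Locally similar forms

Let $h$ have rank $n\ge3$ and put $G=\mathrm{SO}(h)$. Let $R$ be the set of ramified places of $D$, and let $S\subset R$ consist of those where $\delta$ is a square.

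A class $\xi\in H^1(k,G)$ defines a form $h^\xi$, and every form of the same rank and discriminant as $h$ arises this way. The spin cover gives $\partial\xi\in{}_2\!\operatorname{Br}k$.

For the norm-one torus of $k(\sqrt b)$, viewed as a form of $\mathrm{SO}_2$, the class of $\lambda\in k^\times$ has $\partial\lambda=(\lambda,b)$. Now suppose $\prod R_{K_i/k}H_i\subset G$ is geometrically a block-diagonal product of special orthogonal groups. The spin covers of the blocks commute, and their kernels map to the same $\mu_2$. So the image $\xi$ of a class $(\eta_i)$ satisfies
$$\partial\xi=\sum\operatorname{cor}_{K_i/k}\partial\eta_i.\tag{1}$$
In particular, after diagonalising $h$, we see that the image of $\lambda\in H^1(k,\mu_2)$, which defines $\lambda h$, satisfies
$$\partial\lambda=(\lambda,\delta).\tag{2}$$

The kernel of $H^1(k,G)\to H^1(k,\mathrm O(h))$ is $\{1,\epsilon\}$, where $\epsilon$ is the torsor of improper isometries. We have $\partial\epsilon=[D]$. To see this, it suffices to treat $\langle x\rangle$. Choose an invertible $y$ anticommuting with $x$. The improper isometries are the $uy$ with $u\in k[x]$ and $N(u)y^2=1$, so $\partial\epsilon=(y^2,x^2)=[D]$.

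For $v\in R$, the local classification now gives $H^1(k_v,G)=\{1,\epsilon_v\}$, and $\partial$ separates these two classes. Together with (C1) and (2), this yields:

**(L)** Let $v$ be finite or in $R$. Then $h^\xi$ is similar to $h$ at $v$ if $v\in R$, or if $\partial\xi_v=0$, or if $\delta$ is a nonsquare at $v$, or if both groups are quasi-split at $v$.

The last case holds because binary quadratic forms of equal discriminant are similar.

Call $\xi$ *admissible* if $h^\xi$ is similar to $h$ at every place. Its *pattern* is
$$P(\xi)=\{v\in S:\partial\xi_v\ne0\}.$$

**Lemma 5.** For admissible $\xi,\xi'$, the forms $h^\xi$ and $h^{\xi'}$ are similar if and only if $P(\xi')$ equals $P(\xi)$ or $S\setminus P(\xi)$. If $\delta=1$, then $|P(\xi)|$ is even.

*Proof.* Use bars for images in the cohomology of $G/\mu_2$, which is the identity component of $\operatorname{Aut}(A,\sigma)$. Admissibility says that $\bar\xi_v\in\{1,\bar\epsilon_v\}$ for all $v$.

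For $v\notin R$, reflections exist and $\epsilon_v=1$. For $v\in R$, formula (2) shows that $\epsilon_v$ comes from $\mu_2$ exactly when $v\notin S$. Hence $\bar\xi_v\neq1$ exactly for $v\in P(\xi)$. By (C2), $\bar\xi$ and $P(\xi)$ determine each other.

Apply the computation of $\epsilon$ to $h^\xi$ and twist back. The classes in $H^1(k,G/\mu_2)$ defining the similarity class of $h^\xi$ are $\bar\xi$ and $\overline{\xi^*}$, where $\partial\xi^*=\partial\xi+[D]$. The pattern of $\xi^*$ is $S\setminus P(\xi)$.

Finally, for $v\notin S$ the class $\xi_v$ comes from $\mu_2$. If $\delta=1$, then $\partial\xi_v=0$ there by (2), and reciprocity makes $|P(\xi)|$ even. ∎

Now let $n$ be odd. Let $V'$ be an orthogonal summand of $V$ of odd rank $r$. Let $E=F[\sqrt b]\subset\operatorname{End}_D(V')$ be a $\sigma$-stable étale subalgebra of dimension $2r$ whose fixed algebra $F$ is a field of degree $r$. We call
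$$T=\{z\in E:z\sigma(z)=1\}\subset G$$
an *odd torus*.

For example, $\mathrm{SO}(V')$ is an odd torus when $r=1$. Also, every maximal $k$-torus of $G$ contains an odd torus. Indeed, its centraliser in $A$ is étale of dimension $2n$, and the fixed algebra, of odd dimension $n$, has a field factor of odd degree.

**Lemma 6.** Let $T$ be an odd torus and let $P\subset S$, with $|P|$ even if $\delta=1$. There is $\eta\in H^1(k,T)$, trivial at the infinite places, whose image in $H^1(k,G)$ is admissible with pattern $P$.

*Proof.* Assume $P\ne\emptyset$. The places of $S$ are finite, since $\delta<0$ at real places of $R$. Over each $v\in P$ choose a place $w$ of $F$ of odd local degree. Then $D\otimes F_w$ is nonsplit, while $E$ splits $D$. So $b$ is a nonsquare at $w$.

If $|P|$ is odd, then $\delta\neq1$, and both $b$ and $\delta$ are nonsquares in $F$. In this case use Chebotarev's theorem to choose one more finite place of $F$ at which both are nonsquares.

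We have chosen an even number of places. So there is $\lambda\in F^\times$ such that $(\lambda,b)$ ramifies exactly at them. Let $\eta$ be its class in $H^1(k,T)=F^\times/N(E^\times)$. Local corestriction preserves invariants, so (1) and (L) finish the proof. ∎

A companion has the same $D$ and $\delta$, by the local–global principles for quaternion algebras and for squares. It is therefore given by an admissible class. Lemmas 5 and 6 show that **the companions of $\mathfrak g$ form exactly $c(M)$ isomorphism classes over $k$.** They also give the following.

**Corollary 7.** Let $H\subset G$ be a $k$-subgroup centralised by an odd torus, and let $G'$ be the special orthogonal group of any companion. There is a $k$-embedding $H\to G'$ that extends to an isomorphism $G\to G'$ over $k\otimes\mathbb R$. Consequently, a subspace or closed geodesic given by a subgroup of $H(k)$ occurs, up to commensurability, in every companion.

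*Proof.* The group $G'$ is the twist of $G$ by a cocycle in $T$, and this twist leaves $H$ unchanged. At infinite places the cocycle is the coboundary of an element of $T$. Conjugation by that element gives the isomorphism.

Arithmetic subgroups of $G$ and $G'$ meet $H(k)$ in commensurable groups. Hence the resulting isometry of symmetric spaces carries the subspace or geodesic to a commensurable one. ∎

## 4. Companions with equal spectra

The next lemma is a version of the description of subspaces in [BBKS].

**Lemma 8.** Let $M$ be arithmetic hyperbolic of dimension $N\ge4$, and let $\mathfrak h\subset\mathfrak g$ give a subspace of dimension $j$. Then $\mathfrak h$ is simple and is a $k$-subalgebra. If $\mathfrak g$ is classical, then
$$W=U_1\perp\dots\perp U_e\perp W^{\mathfrak h},$$
where the $U_i$ are Galois-conjugate, pairwise nonisomorphic, irreducible modules of dimension $j+1$.

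*Proof.* The noncompact part of $\mathfrak h_{\mathbb R}$ is a standard $\mathfrak l=\mathfrak{so}(j,1)$ in the factor $\mathfrak{so}(N,1)$. So $\mathfrak h$ is simple. For $a\in k^\times$, the ideal $\mathfrak h\cap a\mathfrak h$ of $\mathfrak h$ contains $\mathfrak l$ after tensoring with $\mathbb R$. Thus $a\mathfrak h=\mathfrak h$.

Embed $\bar k$ in $\mathbb C$ over the noncompact place. Exactly one constituent $U_1$ of $W$ is nontrivial on $\mathfrak l$. It is nondegenerate of dimension $j+1$. The Galois group preserves the class of $W$ and is transitive on the simple factors of $\mathfrak h\otimes_k\bar k$. Hence the nontrivial constituents are the conjugates of $U_1$, each occurring once. ∎

**Proposition 9.** In cases 2 and 3 of Theorem B, $\mathbb QTG(M_1)=\mathbb QTG(M_2)$. In case 2 the rational length spectra also agree.

*Proof.* We may assume $S\neq\emptyset$. By symmetry it suffices to prove one inclusion. Write $\mathfrak g=\mathfrak g_1$.

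*Case 2.* Let $\mathfrak h$ give a subspace of dimension $j$, and suppose $W^{\mathfrak h}=0$. Lemma 8 gives $e(j+1)=2p$ with $3\le j+1<2p$. Thus $e=2$ and $j+1=p$. The commutant of $\mathfrak h$ in $A$ is then a quadratic field fixed by $\sigma$. Lemma 4 gives $[D]=(a,\delta)$, which is impossible at a place of $S$.

So $\mathfrak h$ annihilates a rank one orthogonal summand of $V$. It is centralised by the corresponding odd torus, and Corollary 7 applies.

A closed geodesic has a multiple given by a semisimple element of $G(k)$. That element lies in a maximal $k$-torus, so Corollary 7 also proves the assertion about lengths.

*Case 3.* At $v\in S$ we have $\mathfrak g_v=\mathfrak{sl}_1(C)$, where $C$ has degree 4 and $2[C]=[D_v]\ne0$. So $C$ is a division algebra not isomorphic to its opposite. In particular $G$ is anisotropic.

Let $\Lambda\backslash Y$ be a subspace, and let $\mathfrak f$ be the Lie algebra of the Zariski closure of $\Lambda$ over $\mathbb Q$.

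Suppose $k\mathfrak f=\mathfrak g$. The transvections along the Euclidean factor of $Y$ form an abelian subalgebra normalised by $\mathfrak f$. Its $k\otimes\mathbb R$-span is an abelian ideal of $\mathfrak g_{\mathbb R}$, so there is no such factor. The reductive algebra $\mathfrak f$ is simple, since its ideals span ideals of $\mathfrak g$. By Lemmas 1 and 2, the subspace comes from $\mathfrak f$, which is a noncompact form of $\mathfrak g$ over a proper subfield $k_0$. Its metric is $[k:k_0]$ times the Killing metric of $\mathfrak f$. By hypothesis it also occurs in $M_2$.

Suppose $k\mathfrak f\neq\mathfrak g$. The identity component $H$ of the Zariski closure of $\Lambda$ in $G$ normalises $k\mathfrak f$, so $H\neq G$. It is reductive because $G$ is anisotropic. If $H$ is a torus, Corollary 7 applies.

Otherwise let $\mathfrak s$ be its derived Lie algebra. Every proper irreducible semisimple subalgebra of $\mathfrak{sl}_4$ acts self-dually, so $\mathfrak s_v$ cannot generate $C$. It therefore generates a quaternion algebra over some field. The 4-dimensional module is then a sum of two 2-dimensional $\mathfrak s$-modules, and its exterior square $W$ has nonzero invariants.

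Thus $V^{\mathfrak s}\ne0$. This summand has rank one, since $\mathfrak s$ needs rank at least two to act nontrivially. The group $H$ preserves it, so $H$ is centralised by the odd torus $\mathrm{SO}(V^{\mathfrak s})$. Apply Corollary 7. ∎

**Example.** Let $D=(-1,3)_{\mathbb Q}$, with $i^2=-1$ and $j^2=3$. For an odd prime $p$, consider the forms of rank $p$
$$h=\langle 11j+5ij,\ 3i+j,\ i,\dots,i,\ i\rangle,\qquad h'=\langle 11j+5ij,\ 3i+j,\ i,\dots,i,\ 7i\rangle.$$
For $p=3$ these consist of the first two entries and the last.

The squares of the entries of $h$ are $438,-6,-1,\dots,-1$. The elements $3i+j$ and $i$ lie in the same component of the real cone $x^2<0$. So both forms have signature $(2p-1,1)$ up to sign, with $\delta=73$ and $S=\{2,3\}$.

The twist from $h$ to $h'$ has invariant $(7,-1)$, which ramifies at 2 and 7. Since 73 is a nonsquare modulo 7, the twist is admissible with pattern $\{2\}$. The two forms therefore define noncommensurable closed hyperbolic $(2p-1)$-manifolds with the same $\mathbb QTG$ and the same rational length spectrum.

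## 5. Rigidity: notation and triality

In §§5–8, $\mathfrak g_1$ and $\mathfrak g_2$ have orthogonal type and $\mathcal S(\mathfrak g_1)=\mathcal S(\mathfrak g_2)$. Put $d_i=[k_i:\mathbb Q]$.

Fix a finite set $\Sigma$ of rational places, containing $\infty$, outside which both algebras are quasi-split. By Chebotarev's theorem, fix a prime $\ell\notin\Sigma$ such that both $\mathfrak g_i\otimes\mathbb Q_\ell$ are split. Then $\ell$ splits completely in every compositum of $k_1$ and $k_2$.

For a trialitarian $\mathfrak g$, let $L/k$ be the cubic field corresponding to the Galois set $\{W_1,W_2,W_3\}$. Let $t(\mathfrak g)\in{}_2\!\operatorname{Br}L$ be the class of the Tits algebra of $W_1$.

**Lemma 10.** A trialitarian $\mathfrak g$ has no $k$-subalgebra that is a form of $\mathfrak{so}_r$ with $5\le r\le7$. Suppose $\mathfrak{sl}_1(Q)$ is a $k$-subalgebra, where $Q$ is a quaternion algebra over a field $K$ of degree 3 or 4 over $k$.

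1. If the degree is 4, then $K/k$ has no quadratic subextension.
2. If the degree is 3, there is an identification $K=L$ with $t(\mathfrak g)=[Q]+\operatorname{res}\operatorname{cor}[Q]$.
3. If $\mathfrak g$ splits at $v$ and $v$ splits completely in $K$, then $Q$ has the same invariant at all places over $v$.

*Proof.* No $W_i$ is Galois-invariant. With (R2) this gives the first assertion. With (R4) it gives (1), since a quadratic subextension is an invariant pairing of the four factors. It also excludes the diagonal case of (R4).

In degree 3 we therefore have $W_i=V_i^{\oplus2}\oplus(V_j\otimes V_l)$. This identifies $K$ with $L$. By (T), $t(\mathfrak g)$ is the Tits class of $V_2\otimes V_3$, which is the class in (2).

In either degree, every $V_j\otimes V_l$ occurs once in some $W_i$. So (T) gives (3). ∎

Let $G^*$ be the quasi-split adjoint group attached to $L$, and let $\xi\in H^1(k,G^*)$ define $\mathfrak g$. The fundamental group of $G^*$ is $\mu=\ker(N:R_{L/k}\mu_2\to\mu_2)$. As $[L:k]$ is odd,
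$$H^2(k,\mu)=\ker(\operatorname{cor}:{}_2\!\operatorname{Br}L\to{}_2\!\operatorname{Br}k),\qquad\partial\xi=t(\mathfrak g).$$

At a real place, the classes correspond to the $\mathrm{PSO}(8)$-conjugacy classes of elements of square one in the relevant component of $\mathrm{PO}(8)$.

- If $L_v=\mathbb R^3$, there are five. Those of $\mathfrak{so}(4,4)$ and $\mathfrak{so}(8)$ have $t_v=0$. Three classes give $\mathfrak{so}(6,2)$, one for each nonzero $t_v$.
- If $L_v=\mathbb R\times\mathbb C$, there are two, giving $\mathfrak{so}(5,3)$ and $\mathfrak{so}(7,1)$. Both have $t_v=0$.

The next construction is related to Allison's description of these algebras [All], and to [BBKS] in the hyperbolic case.

**Lemma 11.** Let $\mathfrak g$ be noncompact, trialitarian and split at $\ell$. It contains a noncompact $k$-subalgebra $\mathfrak{sl}_1(Q)$, with $Q$ over $L$, such that:

- $Q$ splits over every real place where $\mathfrak g$ is quasi-split;
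- the ramified places of $Q$ over $\ell$ are exactly the three over one place of $k$.

*Proof.* The highest root and the three outer simple roots define a subgroup
$$H^*=(\mathrm{SL}_2\times R_{L/k}\mathrm{SL}_2)/\nu\subset G^*,\qquad\nu=\{(Nz,z)\}\cong R_{L/k}\mu_2.$$
By (R4), the map $\nu\to\mu$ is $z\mapsto zN(z)$. A class $\eta\in H^1(k,H^*)$ with $\partial\eta=[Q]$ thus gives a twist of $\operatorname{Lie}G^*$ that contains $\mathfrak{sl}_1(Q)$ and has Tits class $[Q]+\operatorname{res}\operatorname{cor}[Q]$.

At a real place, $H^*$ contains a fundamental (maximally compact) maximal torus of $G^*$. Its split rank is 0 or 1 in the two cases above. Real cohomology classes come from any fundamental torus [Kot, Lemma 10.2]. So lift each $\xi_v$ to $\eta_v\in H^1(k_v,H^*)$, taking $\eta_v=1$ when $\xi_v=1$.

Choose $c\in{}_2\!\operatorname{Br}k$ equal to $\operatorname{cor}\partial\eta_v$ at real places and ramified at exactly one place over $\ell$. Put $[Q]=t(\mathfrak g)+\operatorname{res}c$. Then $\operatorname{cor}[Q]=c$, and $[Q]_v=\partial\eta_v$ at real places. By (C1), these data define a class $\eta$, and it maps to $\xi$.

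Both listed properties hold by construction. If $L$ has a complex place, $\mathfrak{sl}_1(Q)$ is noncompact. Otherwise, at a noncompact place $v$ of $\mathfrak g$, either $\xi_v=1$ or $t_v\neq0$. In both cases $Q$ splits at some place over $v$. ∎

**Proposition 12.** If both $\mathfrak g_i$ are trialitarian, they are isomorphic.

*Proof.* Assume $d_1\ge d_2$, and embed the subalgebra $\mathfrak{sl}_1(Q)\subset\mathfrak g_1$ of Lemma 11 in $\mathfrak g_2$. In Lemma 2 we have $e\le4$, so $k_2\subset L_1$ with index 3 or 4.

By Lemma 10(3), the three ramified places of $Q$ over $\ell$ form a union of fibres over $k_2$. So the index is 3 and $d_1=d_2$. The corresponding three embeddings $L_1\to\mathbb Q_\ell$ agree on both $k_1$ and $k_2$. Thus $k_1k_2\ne L_1$, and $k_1=k_2$. Lemma 10(2) now identifies the cubic fields and the Tits classes.

Since $d_1=d_2$, we may have chosen the order so that $\operatorname{rank}_{\mathbb R}\mathfrak g_1\ge\operatorname{rank}_{\mathbb R}\mathfrak g_2$. At a real place where $\mathfrak g_1$ is quasi-split, $\mathfrak{sl}_1(Q)$ has real rank at least 2. By the list above, $\mathfrak g_2$ is also quasi-split there.

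The list then shows that, at each real place, either the two classes agree or $\mathfrak g_2$ has strictly larger rank. The inequality of total ranks forces agreement everywhere. Apply (C1). ∎

## 6. Recovering the field and the type

For classical $\mathfrak g$, put $\rho=\lfloor(m-1)/2\rfloor$. A *test algebra* is a noncompact subalgebra $\mathfrak{so}(h_0)$, where $h_0$ is the complement of a rank one summand and $\delta(h_0)$ is a nonsquare at some place over $\ell$. Here we use the quadratic form for odd $m$ and the skew-Hermitian form for even $m$.

Test algebras exist by (WA). They are forms of $\mathfrak{so}_{2\rho}$ and are simple over $\mathbb Q$. The centroid is $k$ if $\rho\ge3$, and $k(\sqrt{\delta(h_0)})$ if $\rho=2$.

**Proposition 13.** If one $\mathfrak g_i$ is classical, then both are, and $d_1=d_2$ and $m_1=m_2$. Every embedding of a test algebra of $\mathfrak g_1$ in $\mathfrak g_2$ is semilinear for an isomorphism $k_1\to k_2$. It is standard if $m_2\notin\{6,8\}$.

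*Proof.* Set $\rho=2$ for trialitarian algebras. Let $\mathfrak h$ be a test algebra of $\mathfrak g_1$, embedded in $\mathfrak g_2$, and let $e$ be as in Lemma 2. Up to order there are three cases.

*Suppose $\rho_1\ge\rho_2$ and $\rho_1\ge3$.* Comparing absolute ranks gives $e=1$, so $k_1$ embeds in $k_2$. The span $k_2\mathfrak h$ is nonsplit at a place over $\ell$, so it is a proper subalgebra. Hence $m_2>2\rho_1$, and $\mathfrak g_2$ is classical by Lemma 10. Thus $\rho_2=\rho_1$, and symmetry gives $d_1=d_2$.

*Suppose $m_1,m_2\le6$ and $d_1\geq d_2$.* Let $K$ be the centroid of $\mathfrak h$. Since $\mathfrak{sl}_2^3$ does not embed in $\mathfrak{sl}_4$, we have $e\le2$. Lemma 2 gives $d_1=d_2$ and $k_2\subset K$. The prime $\ell$ splits completely in $k_1k_2$ but not in $K$. So $k_1=k_2$.

*Suppose $m_1\le6$ and $\mathfrak g_2$ is trialitarian.* Embedding the algebra of Lemma 11 in $\mathfrak g_1$ gives $3d_2\le2d_1$. For $\mathfrak h$ we have $e\le4$, so $k_2\subset K$ with index 3 or 4. As before, the prime $\ell$ forces $k_2\subset k_1$. Then $K/k_2$ is quartic with the quadratic subextension $k_1$, contrary to Lemma 10.

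So both algebras are classical, $\rho_1=\rho_2=\rho$, and the embeddings are semilinear. They are standard by (R1) when $m_2\ne6,8$. For $\rho=4$, note that the half-spin representations of $\mathfrak h$ are not Galois-invariant, because $\delta(h_0)\ne1$.

Finally suppose $m_1=2\rho+2$ and $m_2=2\rho+1$. By (E), the standard embedding of $\mathfrak h$ forces $D_1$ to split. Then $\mathfrak g_1$ contains a noncompact $k_1$-form of $\mathfrak{so}_{2\rho+1}$. It has the same $\mathbb Q$-dimension as $\mathfrak g_2$, so it cannot belong to $\mathcal S(\mathfrak g_2)$. ∎

**Proposition 14.** If $m$ is odd, then $\mathfrak g_1\cong\mathfrak g_2$.

*Proof.* Order the quadratic forms so that the sum of the Witt indices over $\Sigma$ is at least as large for $q_1$ as for $q_2$. By (WA), choose a test algebra whose form has the same Witt index as $q_1$ at every place over $\Sigma$. Locally, this means removing a line from the anisotropic kernel.

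Embed it in $\mathfrak g_2$ and identify the fields accordingly. At each place over $\Sigma$, the Witt index of $q_2$ is at least that of $q_1$. By our ordering they are equal. They are also equal elsewhere.

Scale both forms to have determinant 1. They are then locally isometric everywhere, and hence isometric. ∎

## 7. Type $D_n$ with $n$ odd

**Proposition 15.** If $m=2n$ with $n$ odd, then $\mathfrak g_1$ and $\mathfrak g_2$ are companions.

*Proof.* Write $\mathfrak g_i=\mathfrak{so}(h_i)$. Assume for now that $\delta_1\ne1$ or $\delta_1=\delta_2=1$. By (WA), choose $h_1=h_0\perp\langle x\rangle$ so that $\mathfrak h=\mathfrak{so}(h_0)$ is a test algebra and the following hold. The places in (c) and (d) are chosen distinct and away from $\Sigma\cup\{\ell\}$, using Chebotarev's theorem.

**(a)** At finite places over $\Sigma$ where $D_1$ splits, $\langle x\rangle$ is a hyperbolic plane.

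**(b)** At a real place where $D_1$ splits, write the signature of $h_1$, up to sign, as $(2n-b,b)$ with $b\le n$. Then $\langle x\rangle$ has signature $(2,0)$ if $b<n$, and $(1,1)$ if $b=n$. Consequently both forms $h_0\perp\langle\pm x\rangle$ have Witt index at least $b$.

**(c)** For each isomorphism $\iota:k_1\to k_2$ with $\iota\delta_1\ne\delta_2$, there is a place where $\iota^{-1}\delta_2$ is a square, $\delta_1$ is not, and $h_0$ has anisotropic kernel of dimension 4. This is locally possible: the complement is a binary form of nonsquare discriminant, so it can have either Hasse invariant.

**(d)** If $n=3$ and $\delta_2\ne1$, then for each $\iota$ there is a place where $(\delta(h_0),\iota^{-1}\delta_2)$ ramifies. This is locally possible because a quasi-split 6-dimensional form contains every binary form.

We claim that $\mathfrak h$ has a standard semilinear embedding in $\mathfrak g_2$. For $n\ge5$ this is Proposition 13.

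For $n=3$, take any embedding, semilinear for $\iota$. If it is not standard, then $W$ is the adjoint module, by (R1). The commutant in $A_2$ is the field $k_2(\sqrt{\iota\delta(h_0)})$, fixed by $\sigma_2$. Lemma 4 gives $[D_2]=(\iota\delta(h_0),\delta_2)$. By (d), this forces $\delta_2=1$, and then $D_2$ splits.

In that event $\mathfrak g_2$ contains a noncompact $k_2$-form of $\mathfrak{so}_5$. By Lemma 2 and (R1), its embedding in $\mathfrak g_1$ is semilinear and standard. So $D_1$ splits. Now enlarge $h_0$ to a 5-dimensional quadratic subform of $h_1$. Its Lie algebra embeds in $\mathfrak g_2$, again semilinearly and in the standard way. Restricting to $\mathfrak h$ proves the claim.

Identify the fields using this embedding. By (E), $D_1=D_2$ and, after scaling, $h_2=h_0\perp\langle y\rangle$.

If $\delta_1\ne\delta_2$, then $h_2$ is hyperbolic at the place in (c). There $h_0$ would be Witt equivalent to a binary form, a contradiction. So $\delta_1=\delta_2$, and $y^2\in x^2k^{\times2}$. By Skolem–Noether, $\langle y\rangle\cong\langle\lambda x\rangle$ for some $\lambda\in k^\times$.

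By (a) and (L), $h_1$ and $h_2$ are similar at all places except possibly the real places where $D$ splits. At those places, (b) shows that the Witt index of $h_2$ is at least that of $h_1$.

We have shown in particular that $\delta_1\ne1$ implies $\delta_2\ne1$. The converse follows by symmetry, so our initial assumption holds in either order. Choose the order with $\operatorname{rank}_{\mathbb R}\mathfrak g_1\ge\operatorname{rank}_{\mathbb R}\mathfrak g_2$. Then all real Witt indices agree, and the forms are similar everywhere locally. ∎

## 8. Subalgebras of full rank

**Proposition 16.** Let both algebras be classical with $m=2n\ge8$, ordered so that $\operatorname{rank}_{\mathbb R}\mathfrak g_1\ge\operatorname{rank}_{\mathbb R}\mathfrak g_2$. If $\operatorname{rank}_{\mathbb R}\mathfrak g_1\ge2$, or if $n$ is composite, then $\mathfrak g_1\cong\mathfrak g_2$.

*Proof.* We shall construct a $\sigma_1$-stable subalgebra $B\subset A_1$ whose simple components have nonsquare discriminant. Its skew elements will form a noncompact algebra $\mathfrak h$ of full rank. Unless $n=4$, at most one of its geometric blocks will be $\mathfrak{so}_4$. Two observations apply to any embedding $\mathfrak h\to\mathfrak g_2$.

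**(F1)** Every ideal of $\mathfrak h$ is a $k_2$-subalgebra. Indeed, $d_1=d_2$, so $\mathfrak h\otimes_{\mathbb Q}\mathbb C$ is the sum of a Cartan subalgebra of $\mathfrak g_2\otimes_{\mathbb Q}\mathbb C$ and some root spaces. It is therefore stable under $k_2$, and so are its ideals.

**(F2)** Suppose $k_2$ acts through the centre of $B$. Then, for a suitable presentation of $\mathfrak g_2$, the embedding extends to a unital embedding $(B,\sigma_1)\to(A_2,\sigma_2)$.

To prove (F2), note that the embedding is block-diagonal by (R3). If $n>4$, its blocks are determined by the simple factors of $\mathfrak h$. An $\mathfrak{so}_8$ block acts by its natural representation, since that is the only 8-dimensional one invariant over the centre of the component. If $n=4$, then by (R4) exactly one $W_i$ restricts to the natural module of $B$. That $W_i$ is Galois-invariant, and we use it to present $\mathfrak g_2$. In either case (E) applies.

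*Case 1: $\operatorname{rank}_{\mathbb R}\mathfrak g_1\ge2$.* Use (WA) to write $h_1=h'\perp h''$, with ranks $n-2$ and $2$, as follows.

- At finite places over $\Sigma$, $h''$ is hyperbolic. This is possible because $n\ge4$.
- The discriminant $\delta(h'')$ is a nonsquare at exactly one place $u$ over $\ell$. The same then holds for $\delta(h')$.
- At a real place with signature $(2n-b,b)$ up to sign, $b\le n$, the summands have $b'\le n-2$ and $b''\le2$ negative squares. Then both forms $h'\perp\pm h''$ have Witt index at least $b$.
- Both $\mathfrak{so}(h')$ and $\mathfrak{so}(h'')$ are noncompact.

The last condition is automatic if there is a complex place or a real ramified place. If some $b\ge2$, take $b',b''\ge1$ there. Otherwise there are two places with $b=1$, and we put their negative directions in different summands.

Let $B$ be the product of the endomorphism algebras of the summands, and embed $\mathfrak h=\mathfrak{so}(h')\oplus\mathfrak{so}(h'')$ in $\mathfrak g_2$. By (F1), $k_2$ embeds in the centroid of each summand. This centroid is $k_1$, or a quadratic extension of $k_1$ in which $\ell$ does not split completely. So the image of $k_2$ is $k_1$. We obtain two isomorphisms $\iota',\iota'':k_1\to k_2$.

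By (F2), $\delta_2=\iota'\delta(h')\cdot\iota''\delta(h'')$. This is a square at every place over $\ell$, so $\iota'u=\iota''u$. Since $\ell$ splits completely, $\iota'=\iota''$.

Identify the fields. Now (F2) shows that $D_1=D_2$ and that $h_2$ is similar to $h'\perp\lambda h''=h_1^\xi$ for some $\lambda\in k^\times$. By (1) and (2),
$$\partial\xi=(\lambda,\delta(h'')).$$
This vanishes at finite places over $\Sigma$ and at real ramified places, since $\delta(h'')$ is a square there. At the other real places, our choice of signatures and the inequality of total ranks force equal Witt indices. By (L), $\xi$ is admissible with empty pattern. Lemma 5 gives $\mathfrak g_1\cong\mathfrak g_2$.

*Case 2: both real ranks are 1 and $n$ is composite.* Both spaces are real hyperbolic, so both fields are totally real. Write $k=k_1$ and $D=D_1$; this algebra splits at all real places. Scale $h_1$ to have signature $(2n-1,1)$ at a place $v_0$ and $(2n,0)$ at the other real places. Write $n=er$, where $e$ is the smallest prime factor of $n$. Then $r\ge2$, with equality only when $n=4$.

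*Step 1: a field extension.* Fix a place $u$ over $\ell$, and represent $\delta_1$ by a unit at $u$. For each $v$ over $\Sigma$, choose distinct $a_{v,1},\dots,a_{v,e}\in k_v^\times$ with product $\delta_1$. Take $a_{v,2},\dots,a_{v,e}$ to be squares if $v$ is finite, and of sign $(-1)^r$ if $v$ is real. At $u$, choose a generator of the unramified extension of degree $e$ having norm $\delta_1$.

The polynomials $\prod_i(X-a_{v,i})$ and the minimal polynomial of this generator all have constant term $(-1)^e\delta_1$. Approximate their other coefficients by elements of $k$. We obtain a totally real field $K=k(\delta')$ of degree $e$ with these properties:

- $N_{K/k}\delta'=\delta_1$;
- $u$ is inert, and all places over $\Sigma$ split completely in $K/k$;
- if $v$ is a finite place over $\Sigma$ where $\delta_1$ is a square, then $\delta'$ is a square at all places over $v$;
- $\delta'$ has sign $(-1)^{r-1}$ at one place over $v_0$, and sign $(-1)^r$ at all other real places.

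In particular $\delta'$ is not a square.

*Step 2: writing $h_1$ as a transfer.* Lemma 3 gives a form $h'$ over $D\otimes K$ of rank $r$ and discriminant $\delta'$. Its transfer $\operatorname{Tr}_{K/k}h'$ has the same rank and signatures as $h_1$. It also has discriminant $N_{K/k}\delta'=\delta_1$, as one sees from the formula $\delta=(-1)^{\mathrm{rank}}\operatorname{Nrd}(y)$ for an invertible skew element $y$.

So $h_1$ is the twist of this transfer by a class $\zeta$ that is trivial at the real places. Choose $\beta\in{}_2\!\operatorname{Br}K$ ramified at exactly one place over each ramified place of $\partial\zeta$. Then $\operatorname{cor}\beta=\partial\zeta$.

By (C1), there is $\eta\in H^1(K,\mathrm{SO}(h'))$, trivial at the real places, with $\partial\eta=\beta$. By (1) and (C1), it maps to $\zeta$. Replacing $h'$ by its twist, we have $h_1\cong\operatorname{Tr}_{K/k}h'$.

*Step 3: comparison with $\mathfrak g_2$.* Let $B=\operatorname{End}_{D\otimes K}(V)$, and embed $\mathfrak h=\mathfrak{so}(h')$ in $\mathfrak g_2$. Its centroid is $K$, or $K(\sqrt{\delta'})$ if $r=2$. The latter field is not totally real, so (F1) gives $k_2\subset K$ in both cases. The prime $\ell$ shows that $kk_2\ne K$. As $e$ is prime, $k_2=k$.

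By (F2), $B$ embeds in $A_2$, and by dimension it is the centraliser of $K$. Hence $D_2\otimes K\cong D\otimes K$. All places over $\Sigma$ split completely in $K/k$, and both algebras split elsewhere. So $D_2\cong D$.

By Skolem–Noether, identify $A_2$ with $A_1$ by an isomorphism that is the identity on $B$. The two involutions agree on $B$, so they differ by conjugation by an element of $K^\times$. Thus $h_2$ is similar to $\operatorname{Tr}_{K/k}(\lambda h')=h_1^\xi$ for some $\lambda\in K^\times$, and
$$\partial\xi=\operatorname{cor}_{K/k}(\lambda,\delta').$$
This vanishes at every finite place over $\Sigma$ where $\delta_1$ is a square. At the real places the forms are similar, since $\mathfrak g_2$ has real rank one and is noncompact at $v_0$. By (L), $\xi$ is admissible with empty pattern. Apply Lemma 5. ∎

## 9. Proofs of the theorems

*Proof of Theorem B.* Commensurable spaces have equal spectra, and Proposition 9 treats cases 2 and 3.

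Conversely, suppose the spectra agree. By Lemma 1, $\mathcal S(\mathfrak g_1)=\mathcal S(\mathfrak g_2)$. Propositions 12, 13, 14 and 16 give commensurability unless both algebras are classical with $m=2n$ and either $n=3$, or $n\ge5$ is prime and both real ranks are one. In the latter case both spaces are real hyperbolic. In both cases they are companions, by Proposition 15.

When $n=3$, Lemma 2 shows that the noncompact forms over proper subfields are exactly the simple members of $\mathcal S(\mathfrak g_i)$ of absolute type $D_3$. So these agree as well. ∎

For Theorem A we must exclude nonarithmetic orbifolds. We use the theorem of Bader, Fisher, Miller and Stover [BFMS, Theorem 1.1]: a nonarithmetic finite-volume hyperbolic orbifold has only finitely many maximal subspaces.

**Proposition 17.** Let $M$ be arithmetic hyperbolic of dimension at least 4. A finite-volume hyperbolic orbifold $M'$ with $\mathbb QTG(M')=\mathbb QTG(M)$ is arithmetic of dimension at least 4.

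*Proof.* A test algebra, or the algebra of Lemma 11, gives a subspace of $M$ of dimension at least 3. So $\dim M'\ge4$.

Suppose $M'$ is nonarithmetic. Its finitely many maximal subspaces are commensurable with subspaces of $M$. Let $\mathfrak h_1,\dots,\mathfrak h_t\in\mathcal S(\mathfrak g)$ be their Lie algebras. By Lemma 1, every member of $\mathcal S(\mathfrak g)$ embeds in some $\mathfrak h_i$. Choose a prime $\ell$ at which $\mathfrak g$ and all the $\mathfrak h_i$ split.

In each of the following cases, $M$ has a subspace of the largest occurring dimension whose Lie algebra is nonsplit at $\ell$.

- If $m$ is odd, a test algebra gives a hypersurface.
- If $\mathfrak g$ is classical, $m$ is even and $D$ is nonsplit, a test algebra gives codimension two. There are no hypersurfaces, by Lemma 8, because $W^{\mathfrak h}$ has even dimension.
- If $\mathfrak g$ is trialitarian, Lemma 11 gives dimension three. Larger dimensions are excluded by Lemma 8, (R3) and Lemma 10.

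The corresponding subspace of $M'$ is maximal, contradicting the choice of $\ell$.

It remains to treat a quadratic form $q$ of dimension $2n$. Decompose it into binary forms $q_i$ with discriminants $b_i$. By Dirichlet's theorem for ray classes, infinitely many prime ideals have a totally positive generator $a$ that is a square at the dyadic places and wherever some $b_i$ is not a unit. By reciprocity, every $(a,b_i)$ splits.

So each $b_i$ is a norm from $K=k(\sqrt a)$. The form $\operatorname{Tr}_{K/k}\langle\lambda\rangle$ has discriminant $N(\lambda\sqrt a)$, and binary forms of equal discriminant are similar. Hence every $q_i$ is such a transfer, and $q=\operatorname{Tr}_{K/k}q'$ with $\dim q'=n$. Comparing signatures shows that $\mathfrak{so}(q')$ gives a subspace of dimension $n-1$.

By Lemma 8 and a dimension count, every embedding of $\mathfrak{so}(q')$ in $\mathfrak g$ is geometrically the block-diagonal $\mathfrak{so}_n\oplus\mathfrak{so}_n$. This subalgebra is maximal, since its complement in $\mathfrak{so}_{2n}$ is irreducible. Apply this to a chain $\mathfrak{so}(q')\subset\mathfrak h_i\subsetneq\mathfrak g$, whose members are $k$-subalgebras by Lemma 8. We get $\mathfrak{so}(q')\cong\mathfrak h_i$. Thus infinitely many fields $K$ embed in the centroids of finitely many algebras, a contradiction. ∎

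*Proof of Theorem A.* By Proposition 17, any $M'$ with the same spectrum as $M$ is arithmetic of orthogonal type. Both equivalences now follow from Theorem B, and the statement about lengths follows from Proposition 9.

A $\mathbb Q$-isomorphism between two companions over $k$ induces an automorphism of $k$ fixing the unique noncompact real place. That automorphism is trivial. So commensurability classes of companions are the same as $k$-isomorphism classes, and by §3 there are $c(M)$ of them.

Finally, apply Lemma 3 over $\mathbb Q$ with $r=p$, $\delta=1$, and $D$ an indefinite quaternion algebra ramified at any even number $s\ge2$ of primes. The resulting hyperbolic $(2p-1)$-orbifold has $c(M)=2^{s-2}$. ∎
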